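# A short proof of Wagner's theorem on groups in orthogonal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ and $Y$ be orthogonal hyperdefinable sets, with $X$ simple. Wagner proved that every hyperdefinable group $G$ in $(X\cup Y)^{heq}$ has a hyperdefinable normal $X$-internal subgroup with $Y$-internal quotient. We give a short direct proof. The subgroup is generated by the elements $g^{-1}\sigma(g)$, where $\sigma$ acts on $X$ as a Lascar strong automorphism and on $Y$ as the identity. Normality and both internality statements hold without simplicity. Simplicity is used only to show that the subgroup is generated in finitely many steps.

## 1. Introduction

We work in a monster model $\mathfrak M$ of an arbitrary complete theory. Tuples and parameter sets are small and may consist of hyperimaginaries, and $\operatorname{dcl}$ denotes hyperimaginary definable closure. Let $X$ and $Y$ be $\emptyset$-hyperdefinable sets.

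- $X$ and $Y$ are *orthogonal* if $x\equiv x'$ and $y\equiv y'$ imply $xy\equiv x'y'$, for all tuples $x,x'$ from $X$ and $y,y'$ from $Y$.
- $X$ is *simple* if dividing has local character on $X$: there is a cardinal $\kappa$ such that, for every finite tuple $x$ from $X$ and every small $A\subseteq X$, the type $\operatorname{tp}(x/A)$ does not divide over some subset of $A$ of size at most $\kappa$. This is one of the equivalent definitions in [W, §5], and we use no other.
- A set is *$X$-internal* if it is contained in $\operatorname{dcl}(X\cup A)$ for some small $A$. As in [W], the parameters $A$ are taken from $X\cup Y$.

**Theorem 1** (Wagner [W, Theorem 7.1]). *Let $X$ and $Y$ be orthogonal, and let $G\subseteq\operatorname{dcl}(X\cup Y)$ be an $\emptyset$-hyperdefinable group. If $X$ is simple, then $G$ has an $\emptyset$-hyperdefinable normal $X$-internal subgroup $N$ such that $G/N$ is $Y$-internal. Such a subgroup is unique up to commensurability.*

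Two subgroups are commensurable if their intersection has bounded index in both.

### Previous work

Berarducci and Mamino [BM] proved a definable version for $X$ superstable of finite and definable Lascar rank. The only proof of Theorem 1 that I know is Wagner's. It uses:

1. weak elimination of hyperimaginaries for $X\cup Y$, and a comparison of internality with almost internality;
2. simplicity theory inside a hyperdefinable set, including the independence theorem, stratified ranks and stabilisers;
3. a lemma of Blossier, Martin-Pizarro and Wagner on pairwise independent triples $g,h,gh$;
4. a hyperdefinable version of Schlichting's theorem, to make the subgroup normal.

Ben Yaacov and Wagner [BW] later generalised the last ingredient. Berarducci, Eleftheriou and Mamino [BEM] proved a related decomposition in o-minimal structures.

### What is new

We write the subgroup down explicitly and prove the following sharper statement. Powers of subsets of $G$ always denote product sets.

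**Theorem 2.** *Let $X$ and $Y$ be orthogonal, and let $G\subseteq\operatorname{dcl}(X\cup Y)$ be an $\emptyset$-hyperdefinable group. There is an $\emptyset$-hyperdefinable set $D\subseteq G$ with $1\in D=D^{-1}$ such that $N=\bigcup_n D^n$ has the following properties.*

1. *$N$ is a normal subgroup, and $G=G_YD$ for some $Y$-internal subset $G_Y$ of $G$.*
2. *$N$ is $X$-internal.*
3. *If $X$ is simple, then $N=D^4$.*

Existence in Theorem 1 follows at once: $N=D^4$ is $\emptyset$-hyperdefinable, and each coset of $N$ is definable over an element of $G_Y$. Uniqueness is proved in §2.

Part 1 is the classical identity showing that commutators with a group of automorphisms generate a normal subgroup; compare the description of $G^{000}$ in [GN]. It replaces Schlichting's theorem. Part 2 is a pigeonhole argument on long products (Lemma 4), which I believe is new. Part 3 is proved directly from local character. It adapts familiar ideas: Shelah's local ranks, Kim's lemma [K], Pillay's generics [P], and the amalgamation arguments of Kim–Pillay [KP] and Shami (see [TZ, Chapter 7], and compare [H]).

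We use no result of [W] and quote no theorem about simple theories. In particular, symmetry of independence and the independence theorem are never needed.

## 2. Preliminaries

We use compactness for hyperimaginaries freely. Type-definable conditions are closed under small conjunctions, finite disjunctions and existential quantification. Equality of types is type-definable, and type spaces are compact Hausdorff. We also use three elementary facts, valid in every theory (see [C]).

**(F1) Extraction.** Given an infinite sequence and a set $A$, there is an $A$-indiscernible sequence of any prescribed length satisfying every type-definable condition over $A$ that holds of all increasing tuples of the given sequence (Ramsey). If the given sequence is long enough, we can arrange that each finite increasing tuple of the new sequence has the type over $A$ of an increasing tuple of the old one (Erdős–Rado).

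**(F2) Lascar distance.** Write $a\sim a'$ if $a,a'$ begin an infinite indiscernible sequence. This relation is reflexive, symmetric and type-definable. Let $M$ be a small model. If $a\equiv_M a'$, then $a\sim a''\sim a'$ for some $a''$. If $a\sim a'$, then $a$ and $a'$ have the same type over some conjugate of $M$.

**(F3) Dividing.** A set $B(a)$, type-definable over $a$, *divides over $A$* if $\bigcap_i B(a_i)=\emptyset$ for some $A$-indiscernible sequence with $a_0=a$, called a *witness*. This does not depend on the choice of defining parameter, and it passes to type-definable subsets. We omit $A$ when it is empty, and write $c\downarrow a$ if $\operatorname{tp}(c/a)$ does not divide.

If $c\downarrow a$, every indiscernible sequence beginning with $a$ has an $a$-conjugate that is indiscernible over $c$. Consequently, $c\downarrow a$ and $c'\downarrow ac$ imply $cc'\downarrow a$. If the type of a tuple divides over $A$, so does the type of a finite subtuple.

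### Splitting automorphisms

From now on $X$ and $Y$ are orthogonal. For $\sigma\in\operatorname{Aut}(\mathfrak M)$, let $\sigma_X$ act as $\sigma$ on $X$ and as the identity on $Y$. Orthogonality says that this map is elementary. It therefore extends uniquely to an elementary permutation of $\operatorname{dcl}(X\cup Y)$, which restricts to a group automorphism of $G$. Define $\sigma_Y$ symmetrically. Then $\sigma=\sigma_X\sigma_Y$ on $\operatorname{dcl}(X\cup Y)$.

**Lemma 3.** *If a subset of a hyperdefinable set is both $X$-internal and $Y$-internal, it is bounded.*

*Proof.* Let $e\in\operatorname{dcl}(X\cup A)\cap\operatorname{dcl}(Y\cup A)$, where $A\subseteq X\cup Y$ is small. If $\sigma$ fixes $A$ pointwise, then both $\sigma_X$ and $\sigma_Y$ fix $e$, and so does $\sigma$. Thus $e$ is determined by its type over $A$. ∎

*Proof of uniqueness in Theorem 1.* If $N_1$ and $N_2$ both satisfy the conclusion, then the image of $N_1$ in $G/N_2$ is bounded by Lemma 3. The same holds with the indices exchanged. ∎

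### Coordinates

There are an $\emptyset$-hyperdefinable set $W\subseteq X^I\times Y^J$, an $\emptyset$-hyperdefinable map $f:W\to G$, and a small set $C\subseteq G$ such that
$$G=C\cdot f(W).\tag{$*$}$$
Wagner's proof takes $G$ to be given as a subset of a quotient $(X^I\times Y^J)/E$. Then $(*)$ is trivial, with $C=\{1\}$. We carry $C$ along only to cover the weaker hypothesis that each element of $G$ separately lies in $\operatorname{dcl}(X\cup Y)$. The appendix derives $(*)$ from that hypothesis.

By orthogonality, if $(x,y)\in W$, $x'\equiv x$ and $y'\equiv y$, then $(x',y')\in W$.

## 3. The subgroup

Fix a small model $M$ containing representatives of a subset of $X\cup Y$ over which all elements of $C$ are definable. Put $\Gamma=\operatorname{Aut}(\mathfrak M/M)$. For $\sigma\in\Gamma$ and $c\in C$,
$$\sigma_X\big(cf(x,y)\big)=cf(\sigma x,y),\qquad \sigma_Y\big(cf(x,y)\big)=cf(x,\sigma y).$$
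Choose small sets $X_0\subseteq X$ and $Y_0\subseteq Y$ such that $C\subseteq\operatorname{dcl}(X_0\cup Y_0)$, the set $X_0^I$ meets every $\Gamma$-orbit on $X^I$, and $Y_0^J$ meets every $\Gamma$-orbit on $Y^J$.

For $(x,y)\in W$ and $x'\equiv x$, put $d(x,x';y)=f(x,y)^{-1}f(x',y)$. Define
$$Q=\{d(x,x';y):(x,y)\in W,\ x\sim x'\},\qquad D=Q^2,\qquad N=\bigcup_n D^n.$$
The sets $Q$ and $D$ are $\emptyset$-hyperdefinable, symmetric, and contain $1$. So $N$ is an invariant subgroup.

*Proof of Theorem 2(1).* For $g=cf(x,y)$ and $\sigma\in\Gamma$, (F2) gives
$$g^{-1}\sigma_X(g)=d(x,\sigma x;y)\in D.\tag{1}$$
Choosing $\sigma$ with $\sigma x\in X_0^I$, we obtain $G=G_YD$, where $G_Y=G\cap\operatorname{dcl}(X_0\cup Y)$.

Since $D$ is invariant, $g^{-1}\sigma_X(g)\in D$ also holds for all $g\in G$ and all $\sigma$ in any conjugate of $\Gamma$. By (F2), each $q\in Q$ equals $g^{-1}\sigma_X(g)$ for some such $g$ and $\sigma$. For $h\in G$ we get
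$$h^{-1}qh=\big((gh)^{-1}\sigma_X(gh)\big)\big(h^{-1}\sigma_X(h)\big)^{-1}\in D^2.$$
Hence $N$ is normal. ∎

The next lemma exploits the fact that a product of any length again has the form $cf(a,b)$.

**Lemma 4.** *If $(x,y)\in W$, $x\sim x'$ and $y\sim y'$, then $d(x,x';y)=d(x,x';y')$.*

*Proof.* Write $\delta(x,x';y,y')=d(x,x';y)^{-1}d(x,x';y')$. For the given $x,x',y,y'$, put
$$K=\{h^{-1}kh: h\in G,\ k\equiv\delta(x,x';y,y')\}.$$
This set is $\emptyset$-hyperdefinable, and it suffices to show that $1\in K$.

Take $M$-indiscernible sequences $x_1,x_1',x_2,x_2',\dots$ and $y_1,y_1',y_2,y_2',\dots$ with $x_tx_t'\equiv xx'$ and $y_ty_t'\equiv yy'$. Choose $\sigma^t\in\Gamma$ sending $x_t$ to $x_t'$ and fixing every $x_s$ with $s\ne t$. Choose $\tau^t\in\Gamma$ in the same way for the $y$'s. Put $h_0=1$ and
$$h_t=f(x_t,y_t)\cdots f(x_1,y_1).$$

Fix $n$ and write $h_n=cf(a,b)$. For $t\le n$, put $a_t=\sigma^t a$ and $b_t=\tau^t b$. Computing $h_n^{-1}\sigma^s_X(h_n)$ from the two expressions for $h_n$ gives
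$$d(a,a_s;b)=h_{s-1}^{-1}\,d(x_s,x_s';y_s)\,h_{s-1}.$$
Apply $\tau^t_Y$, where $s\le t\le n$. On the left it replaces $b$ by $b_t$. On the right it changes nothing if $s<t$, and replaces $y_s$ by $y_s'$ if $s=t$. Since $x_tx_t'y_ty_t'\equiv xx'yy'$ by orthogonality, we obtain
$$\delta(a,a_s;b,b_t)=1\quad(s<t),\qquad\qquad \delta(a,a_t;b,b_t)\in K.\tag{2}$$

The conditions (2), together with $(a,b)\in W$, $a_t\equiv a$ and $b_t\equiv b$, are type-definable. As $n$ was arbitrary, compactness gives a solution with $t$ ranging over any small ordinal. If that ordinal is large enough, there are $s<t$ with $aa_s\equiv aa_t$. By orthogonality, $aa_sbb_t\equiv aa_tbb_t$. Now (2) gives $1=\delta(a,a_t;b,b_t)\in K$. ∎

*Proof of Theorem 2(2).* By Lemma 4 and (F2), $d(x,x';y)=d(x,x';\sigma y)$ whenever $x\sim x'$ and $\sigma\in\Gamma$. Choosing $\sigma y\in Y_0^J$ shows that $Q\subseteq\operatorname{dcl}(X\cup Y_0)$. Hence $N\subseteq\operatorname{dcl}(X\cup Y_0)$. ∎

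We record two more properties for the next section.

**(A)** *Boundedly many translates $gD$ with $g\in N$ cover $N$.*

We have just seen that $\sigma_Y$ fixes $N$ pointwise for $\sigma\in\Gamma$. So for $g\in N$ we have $\sigma(g)=\sigma_X(g)\in gD$, by (1). There are only boundedly many $\Gamma$-orbits on $N$.

**(B)** *Each $q\in Q$ has the form $u^{-1}v$, where $u,v\in N$ begin a $Y_0$-indiscernible sequence.*

Write $q=d(x_1,x_2;y)$ with $x_0,x_1,x_2,\dots$ indiscernible. By orthogonality, the elements $u_i=d(x_0,x_i;y)\in Q$, for $i\ge1$, form a $Y_0$-indiscernible sequence. Moreover $q=u_1^{-1}u_2$.

## 4. Simplicity bounds the number of factors

Assume now that $X$ is simple. **In this section types, automorphisms, indiscernibility and dividing are all taken over $Y_0$.** Facts (F1) and (F3) hold over any base. By orthogonality, adding $Y_0$ does not change equality of types for tuples from $X$, so local character still holds. Every element of $N$ is now definable over at most $|I|+\aleph_0$ elements of $X$.

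### A rank

Let $P$ be the set of realisations of the type of some tuple from $N$. Put $V=N\times P$ and $V_l=D^l\times P$. The group $N$ acts on $V$ by left translation of the first coordinate. Call a set *closed* if it lies in some $V_l$ and is type-definable over a tuple from $N$. The factor $P$ serves only to produce Morley sequences; for the empty tuple, $V=N$.

Fix finitely many closed sets $B_j(a^j)$ that divide. Choose an infinite cardinal $\theta\ge\kappa$ such that each $a^j$, and each element of $V$, is definable over at most $\theta$ elements of $X$. Let $\lambda$ be a regular cardinal exceeding both the number of translates in (A) and the number of types, over any $\theta$ elements of $X$, of tuples $(g,a)$ with $g\in N$ and $a$ conjugate to some $a^j$.

For each $j$, fix a witness $(a^j_i)_{i<\lambda}$. A *fan* is a family
$$\big(gB_j(a_i)\big)_{i<\lambda},\qquad\text{where } g\in N \text{ and } (a_i)_{i<\lambda}\equiv(a^j_i)_{i<\lambda}.$$
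For an arbitrary subset $Z\subseteq V$, define:

- $r(Z)\ge0$ if $Z\ne\emptyset$;
- $r(Z)\ge n+1$ if there is a fan $(F_i)_{i<\lambda}$ with $r(Z\cap F_i)\ge n$ for all $i$.

The rank $r$ is monotone, and invariant under translations and automorphisms. Every subsequence of length $\lambda$ of a fan is a fan. So, by induction on $n$, if a union of fewer than $\lambda$ sets has rank at least $n$, then one of the sets does. In particular, $r(V)=r(V_1)$ by (A).

**Lemma 5.** *The rank $r(V)$ is finite.*

*Proof.* A *tree of height $\alpha$* assigns a fan $(F_{\eta,i})_{i<\lambda}$ to each $\eta\in\lambda^{<\alpha}$, in such a way that for every $\xi\in\lambda^\alpha$ the sets $F_{\xi\restriction\beta,\,\xi(\beta)}$, $\beta<\alpha$, have a common point in $V_1$. Suppose that $r(V_1)$ is infinite. Then there are trees of every finite height.

Take $l$ with $B_j(a^j)\subseteq V_l$ for all $j$. Every set $gB_j(a_i)$ in a tree meets $V_1$, so $g\in D^{l+1}$. Thus the fans in a tree range over finitely many type-definable families. Compactness now gives a tree of height $\theta^+$, since finitely many of the required conditions involve only finitely many levels.

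We choose a branch, together with a continuous increasing chain of sets $A_\alpha\subseteq X$ of size at most $\theta$, for $\alpha<\theta^+$. In the fan reached at level $\alpha$, infinitely many of the parameters $(g,a_i)$ have the same type over $A_\alpha$. By (F1), the corresponding sets divide over $A_\alpha$. Follow one of them, and choose $A_{\alpha+1}$ so that this set is type-definable over it.

Let $z$ be a common point of the chosen sets. Let $x$ be a tuple from $X$, of length at most $\theta$, with $z\in\operatorname{dcl}(x)$. Put $A=\bigcup_\alpha A_\alpha$. Then $\operatorname{tp}(z/A)$, and hence $\operatorname{tp}(x/A)$, divides over every $A_\alpha$. But local character, applied to the at most $\theta$ finite subtuples of $x$, gives some $A_\alpha$ over which $\operatorname{tp}(x/A)$ does not divide. ∎

### Generic elements and Morley sequences

**Lemma 6.** *Let $A\le N$ be a small subgroup and $b$ a tuple from $N$. There are $w\in D$ and $b'\equiv b$ such that $(hw,b')\downarrow A$ for every $h\in A$.*

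*Proof.* Let $P$ be the set of realisations of $\operatorname{tp}(b)$, and suppose the conclusion fails. Then for each $z\in V_1$ there is $h\in A$ such that $\operatorname{tp}(hz/A)$ divides. In the space of types over $A$ of elements of $V_1$, the point $\operatorname{tp}(z/A)$ is the intersection of its closed neighbourhoods. By compactness, one of these neighbourhoods defines a set $Z$ such that $hZ$ divides, with the same witness.

Finitely many such sets $Z_j$ cover $V_1$. Use the rank attached to the dividing sets $h_jZ_j$. For some $j$ we have $r(Z_j)=r(V_1)=r(V)$. The witness for $h_jZ_j$ then gives a fan all of whose members have rank $r(V)$. So $r(V)\ge r(V)+1$, contradicting Lemma 5. ∎

Call $(b^n)_{n<\omega}$ a *Morley sequence* if it is indiscernible and $b^{\ge n}\downarrow b^{<n}$ for all $n$.

Every tuple $b$ from $N$ begins a Morley sequence. Indeed, Lemma 6 gives arbitrarily long sequences in $\operatorname{tp}(b)$ with $b^\alpha\downarrow b^{<\alpha}$. By (F1) there is an indiscernible sequence with this property, and by (F3) it is a Morley sequence. Corresponding subtuples of a Morley sequence again form a Morley sequence.

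From now on $V=N$.

**Lemma 7** (Kim's lemma). *Let $(b^n)_{n<\omega}$ be a Morley sequence of tuples from $N$, and let $B(b^0)$ be closed. If $Z=\bigcap_n B(b^n)$ is nonempty, then $Z$ does not divide.*

*Proof.* Otherwise, by compactness, $F=\bigcap_{m<n}B(b^m)$ divides for some $n\ge1$. Use the rank attached to $F$. As $b^{\ge n}\downarrow b^{<n}$, its witness can be taken indiscernible over $b^{\ge n}$. Let $(F_i)$ be the resulting fan, and put $Z'=\bigcap_{m\ge n}B(b^m)$.

Each $Z'\cap F_i$ is conjugate to $Z'\cap F=Z$, which is conjugate to $Z'$. Hence $r(Z')\ge r(Z')+1$, contradicting Lemma 5. ∎

### Wide sets

Call a closed set *wide* if none of its left translates by elements of $N$ divides. Wideness is preserved by translations, automorphisms and passing to closed supersets. The set $D$ is wide, because by Lemma 6 each $hD$ contains a point $hw$ with $hw\downarrow h$.

For a pair $b=(e,u)$ from $N$, put
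$$B(b)=eD\cap uD^2.$$
Thus $gB(b)=B(gb)$, where $gb=(ge,gu)$.

**Lemma 8.** *Let $\nu$ be a sufficiently large cardinal, and suppose that $B(b_i)$ is wide for all $i<\nu$. Then $B(b_i)\cap B(b_j)$ is wide for some $i<j$.*

*Proof.* Suppose not. For $i<j$, choose $h_{ij}\in N$ such that $h_{ij}\big(B(b_i)\cap B(b_j)\big)$ divides. Let $A$ be the group generated by all the $h_{ij}$ and the coordinates of all the $b_i$. Take $w$ as in Lemma 6.

Since $h_{ij}w\downarrow A$, a witness for $h_{ij}\big(B(b_i)\cap B(b_j)\big)$ can be taken indiscernible over $h_{ij}w$. Translating by $(h_{ij}w)^{-1}$, we see that $w^{-1}\big(B(b_i)\cap B(b_j)\big)$ divides. Replace every $b_i$ by $w^{-1}b_i$. Now no $B(b_i)$ divides, but all the pairwise intersections do.

Take a Morley sequence $(b^n)_{n<\omega}$ beginning with the whole tuple $(b_i)_{i<\nu}$, and put $Z_i=\bigcap_n B(b^n_i)$. As $B(b_i)$ does not divide, $Z_i$ is nonempty. By Lemma 7, $Z_i$ does not divide.

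By Erdős–Rado, there are $i<j$ with $(b_i^n)_{n<\omega}\sim(b_j^n)_{n<\omega}$. Hence $Z_i\cap Z_j\ne\emptyset$. Lemma 7, applied to the Morley sequence $(b_i^n,b_j^n)_{n<\omega}$, shows that $Z_i\cap Z_j$ does not divide. But this set is contained in $B(b_i)\cap B(b_j)$, a contradiction. ∎

Let
$$S=\{s\in N: sD\cap D^2\text{ is wide}\}.$$
Then $D\subseteq S\subseteq D^3$. Also, $B(e,u)$ is wide if and only if $u^{-1}e\in S$.

**Lemma 9.** *Let $e,u,v\in N$ with $u\sim v$ and $e\downarrow(u,v)$. If $v^{-1}e\in S$, then $u^{-1}e\in S$.*

*Proof.* Let $u_0=u,\ u_1=v,\ u_2,\dots$ be indiscernible. Since $e\downarrow(u,v)$, there is $e'$ with $(e',u_{2i},u_{2i+1})\equiv(e,u,v)$ for all $i$. For each $j$ we have
$$(u_0,u_2,\dots,u_{2j-2},u_{2j+1})\equiv(u_0,u_1,\dots,u_j).$$
So there is $e_j$ such that
$$(e_j,u_j)\equiv(e,v),\qquad (e_j,u_i)\equiv(e,u)\quad\text{for } i<j.$$
By compactness, there is a sequence $(e_j,u_j)_{j<\nu}$ with these last two properties, where $\nu$ is as in Lemma 8.

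Every $B(e_j,u_j)$ is wide. By Lemma 8, some $B(e_i,u_i)\cap B(e_j,u_j)$ with $i<j$ is wide. This set is contained in $e_jD\cap u_iD^2=B(e_j,u_i)$, which is conjugate to $B(e,u)$. So $B(e,u)$ is wide. ∎

*Proof of Theorem 2(3).* Let $g\in N$. By (B), we can write $g=q_n\cdots q_1$, where $q_t=u_t^{-1}v_t$ and $u_t\sim v_t$ in $N$. Take $w\in D$ as in Lemma 6, for the group generated by all the $u_t$ and $v_t$. Put $s_0=w$ and $s_t=q_ts_{t-1}$.

We have $s_0\in S$. Suppose that $s_{t-1}\in S$, and let $e=v_ts_{t-1}$. By the choice of $w$, we have $e\downarrow(u_t,v_t)$. Lemma 9 gives $s_t=u_t^{-1}e\in S$.

Therefore $gw=s_n\in S\subseteq D^3$, and $g\in D^4$. ∎

This completes the proofs of Theorems 1 and 2.

## 5. A consequence without simplicity

Berarducci, Eleftheriou and Mamino [BEM] proved the following in o-minimal structures, for any finite number of orthogonal sets. They remarked that they knew no counterexample in arbitrary structures. Section 3 alone gives the case of two sets in general.

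**Corollary 10.** *Let $X,Y$ be infinite definable sets in any structure, such that every definable subset of every $X^k\times Y^l$ is a finite union of definable rectangles. Let $G$ be a definable group that is a definable image of some $X^k\times Y^l$. Then $G=A_YA_X$, where $A_Y$ and $A_X$ are definable images of Cartesian powers of $Y$ and of $X$, respectively.*

*Proof.* Name all elements of the structure and pass to a monster model. Then $X$ and $Y$ are orthogonal. By §3,
$$G=\big(G\cap\operatorname{dcl}(X_0\cup Y)\big)\cdot\big(G\cap\operatorname{dcl}(X\cup Y_0)\big).$$
Each factor is a small directed union of definable sets of the required kind. By compactness, one set from each union suffices. By elementarity, their parameters can be taken in the original structure. ∎

## Appendix. Coordinates from the pointwise hypothesis

We derive $(*)$ assuming only that each element of $G$ lies in $\operatorname{dcl}(X\cup Y)$. The argument is in the spirit of Newelski and Petrykowski [NP].

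Let $M'$ be a small model, saturated enough that the types of elements of $H=G\cap\operatorname{dcl}(M')$ are dense in the type space $S_G(M')$. The group $H$ acts on this compact space by left translation. Choose a minimal nonempty closed $H$-invariant subset $\Omega$ and a type $p\in\Omega$. Let $R$ be the set of realisations of $p$. We claim that
$$g\equiv_{M'}g'\quad\Longrightarrow\quad g^{-1}g'\in RR^{-1}RR^{-1}.$$

Consider the condition on $g$ that $\operatorname{tp}(ga/M')\in\Omega$ for some $a\in R$. It is type-definable over $M'$ and holds on $H$, so it holds on $G$. Given $g\equiv_{M'}g'$, choose such an $a$, and choose $a'$ with $(g',a')\equiv_{M'}(g,a)$. Put $k=ga$ and $k'=g'a'$. The set
$$\{\operatorname{tp}(hk/M'): h\in G,\ hk\equiv_{M'}hk'\}$$
is closed and contains the $H$-orbit of $\operatorname{tp}(k/M')$. By minimality it contains $p$. So $hk,hk'\in R$ for some $h\in G$, and
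$$g^{-1}g'=a\,(hk)^{-1}(hk')\,a'^{-1}.$$
This proves the claim.

Now take $a\in R$, and tuples $x$ from $X$ and $y$ from $Y$ with $a\in\operatorname{dcl}(xy)$. Then $\operatorname{tp}(x,y,a)$ defines the graph of an $\emptyset$-hyperdefinable map $\varphi$ whose image contains $R$. Put
$$f(\bar x,\bar y)=\varphi(x_1,y_1)\,\varphi(x_2,y_2)^{-1}\,\varphi(x_3,y_3)\,\varphi(x_4,y_4)^{-1},$$
and let $C$ contain one realisation of each type in $S_G(M')$. The claim gives $(*)$. ∎
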